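# A short proof of radial symmetry for the overdetermined $p$-capacitary problem, without boundary regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that a compact set whose $p$-capacitary potential has gradient of constant length at the boundary is a ball. No regularity of the boundary is assumed or proved. The proof uses interior regularity, the maximum principle and integration by parts. It does not use free boundary theory, asymptotic expansions, moving planes, the isoperimetric inequality or a soap bubble theorem.

## 1. Introduction

Throughout, $1<p<N$ and
$$\alpha=\frac{N-p}{p-1},\qquad \beta=\frac{N-p}{N-1},\qquad\text{so that}\quad 1+\frac1\alpha=\frac1\beta .$$
A function is *$p$-harmonic* if it is a $W^{1,p}_{\rm loc}$ weak solution of $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)=0$.

**Theorem.** *Let $K\subset\mathbb R^N$ be a nonempty compact set and let $u$ be $p$-harmonic in $D=\mathbb R^N\setminus K$. Suppose that, for some constant $c$,*
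$$u\to1\ \text{ and }\ |\nabla u|\to c\quad\text{as }\operatorname{dist}(x,K)\to0,\qquad u\to0\quad\text{as }|x|\to\infty. \tag{1}$$
*Then $c>0$, $K$ is a closed ball $\overline{B_R(a)}$ with $R=\alpha/c$, and $u=(R/|x-a|)^\alpha$.*

Conversely, this function solves the problem outside any ball.

For a bounded domain $\Omega$ and $K=\overline\Omega$, this is the main theorem of Poggesi [15, Theorem 1.1]. The weak boundary conditions used there are exactly (1), because $u\in C^1(D)$. The problem depends only on $\overline\Omega$, so it cannot distinguish a ball from a punctured ball. The conclusion "$\Omega$ is a ball" must therefore be read as "$\overline\Omega$ is a closed ball". If every point of $\partial\Omega$ is a limit of exterior points, then $\Omega$ itself is the open ball.

### Previous proofs

Reichel [16] proved the theorem for $C^{2,\gamma}$ domains by moving planes. Garofalo and Sartori [8], extending the method of Payne and Philippin [14], proved it for star-shaped domains with no smoothness assumption. Poggesi [15] removed star-shapedness. His proof combines the Pohozaev identity with five further results:

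1. Vogel's theorem [20] on the regularity of $\partial\Omega$, which rests on the free boundary theory of Alt, Caffarelli and Friedman.
2. The Kichenassamy–Véron expansion of $u$ at infinity [10].
3. The maximum principle of [8] for the quotient $|\nabla u|^p/u^{p(N-1)/(N-p)}$.
4. The isoperimetric inequality, to compare the values of this quotient at infinity and on $\partial\Omega$.
5. A soap bubble theorem of Magnanini and Poggesi [13].

As noted in [15], Vogel's theorem followed by Reichel's argument gives a second proof. Later extensions include anisotropic norms [21] and smooth domains in convex cones [12]. The latter follows the scheme above, with the Heintze–Karcher inequality in place of item 5. See [6] for a recent account. All proofs of the full theorem known to me depend on item 1.

### What is new

The contribution is a proof that uses none of items 1–5. It has two main points.

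* **A difference replaces the quotient.** The function $|\nabla u|^\beta-c^\beta u$ is a subsolution of the linearized equation, by the chain rule and the Cauchy–Schwarz inequality. It tends to zero both at $K$ and at infinity, so there are no limits to compute or compare. This removes items 2–4. If it vanishes identically, $u$ is radial.
* **A Lipschitz envelope replaces the geometry of the boundary.** If the difference is negative, we take an envelope of cones whose vertices lie inside $D$, at points where $u$ is smooth. The second derivative test and one integration by parts then contradict the Pohozaev identity. This removes items 1 and 5.

The overall plan, a gradient bound together with the Pohozaev identity, is that of [8, 14, 15], and goes back to Weinberger. For $p=2$, the computation in Lemma 1 is the Stein–Weiss subharmonicity of $|\nabla u|^{(N-2)/(N-1)}$ [18]. For general $p$, the same quadratic form appears at the borderline exponent in the monotonicity formulas of [7]. Section 5 adapts the known principle that a weak mean curvature bound controls the Laplacian of the distance function [1, 3]. It also uses Calabi's lower barriers [2]. No result from these papers is needed below.

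### Standard facts used

**(A)** A $p$-harmonic function is $C^1$, is smooth where its gradient is nonzero, and satisfies $|\nabla u(x)|\le C(N,p)\,r^{-1}\sup_{B_r(x)}|u|$ on balls in its domain [4, 11, 19]. On a connected open set it attains neither its supremum nor its infimum unless it is constant [9].

**(B)** Hopf's strong maximum principle [5, Chapter 3]. Let $\mathcal L$ be a linear elliptic operator with smooth coefficients and no zeroth-order term. A $C^2$ function with $\mathcal Lf\ge0$ is constant near each of its local maximum points.

## 2. The gradient bound

Set $u=1$ on $K$. Then $u$ is continuous on $\mathbb R^N$, and $0\le u\le1$ by the maximum principle. Applying (A) in $B_{|x|/2}(x)$ gives
$$|x|\,|\nabla u(x)|\to0\qquad\text{as }|x|\to\infty. \tag{2}$$

**Lemma 1.** *Let $Q=|\nabla u|^\beta-(su+t)$, where $s,t$ are constants.*

(i) *If $Q$ has a local maximum at a point of $D$ where $\nabla u\ne0$, then $Q$ is constant near that point.*

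(ii) *Let $G\subset D$ be open, with $su+t\ge0$ in $G$. If $\limsup Q\le0$ at $\partial G$, and also at infinity when $G$ is unbounded, then $Q\le0$ in $G$.*

*Proof.* On $\{\nabla u\neq0\}$ consider the linearized operator
$$\mathcal Lf=\partial_i\big(|\nabla u|^{p-2}a_{ij}f_j\big),\qquad a_{ij}=\delta_{ij}+(p-2)\frac{u_iu_j}{|\nabla u|^2}.$$
We have $\mathcal Lu=(p-1)\Delta_pu=0$ and $\mathcal Lu_k=\partial_k\Delta_pu=0$. With $\Phi(\xi)=|\xi|^\beta$, the chain rule gives
$$\mathcal LQ=|\nabla u|^{p-2}a_{ij}\,\Phi_{kl}(\nabla u)\,u_{ki}u_{lj}.$$
At a given point choose axes with $\nabla u$ parallel to $e_N$. Then
$$(a_{ij})=\operatorname{diag}(1,\dots,1,p-1),\qquad (\Phi_{kl})=\beta|\nabla u|^{\beta-2}\operatorname{diag}\Big(1,\dots,1,-\frac{p-1}{N-1}\Big).$$
Hence $\mathcal LQ$ is a positive multiple of
$$\sum_{i,k<N}u_{ik}^2-\frac{(p-1)^2}{N-1}u_{NN}^2+\frac{(p-1)(N-2)}{N-1}\sum_{i<N}u_{iN}^2 .$$
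The equation says $(p-1)u_{NN}=-\sum_{i<N}u_{ii}$, so this is nonnegative by the Cauchy–Schwarz inequality. Now (i) follows from (B).

If (ii) failed, $Q$ would attain a positive maximum on a nonempty compact subset of $G$. There $\nabla u\ne0$, so by (i) this set would also be open, which is impossible. ∎

Apply (ii) with $G=D$. By (1) and (2),
$$P:=|\nabla u|^\beta-c^\beta u\le0\qquad\text{in }D .$$
Since $u$ is not constant on the unbounded component of $D$, this forces $c>0$. By (1), $u$ is then nonconstant on every component of $D$. The maximum principle in (A) shows that $D$ has no bounded component, so $D$ is connected, and that $0<u<1$ in $D$.

At a zero of $P$ we have $\nabla u\ne0$. By (i), the zero set of $P$ is therefore both open and closed in $D$. Thus
$$\text{either}\quad P\equiv0\ \text{ in }D,\qquad\text{or}\quad P<0\ \text{ in }D.$$

After a dilation, **we assume from now on that $c=\alpha$.**

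## 3. If $P\equiv0$, then $K$ is a ball

Let $g$ be a positive multiple of $f^{-1/\alpha}$, where $f>0$ is $p$-harmonic. Since $(\alpha+1)(p-1)=N-1$, the equation for $f$ becomes $\operatorname{div}(g^{1-N}|\nabla g|^{p-2}\nabla g)=0$. That is,
$$g\,\Delta_pg=(N-1)|\nabla g|^p\qquad\text{where }\nabla g\ne0. \tag{3}$$

Suppose $P\equiv0$ and take $g=u^{-1/\alpha}$. Then $|\nabla g|=|\nabla u|/(\alpha u^{1/\beta})=1$. By (3), the smooth function $q=g^2/2$ satisfies
$$\Delta q=N,\qquad|\nabla q|^2=2q .$$
Taking the Laplacian of the second identity gives $|\nabla^2q|^2=N$. Hence $|\nabla^2q-I|^2=N-2N+N=0$.

As $D$ is connected, $\nabla q=x-a$ for some $a$, and $g=|\nabla q|=|x-a|$. Since $g>1$ in $D$ and $g=1$ on $\partial D$, the set $D$ is open and closed in the connected set $\{|x-a|>1\}$. Thus $K=\overline{B_1(a)}$ and $u=|x-a|^{-\alpha}$.

It remains to exclude the case $P<0$.

## 4. The Pohozaev identity

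A *cutoff* is a function $\chi=\eta(u)$, where $\eta$ is smooth and nondecreasing on $[0,1]$, equals $0$ near $0$, and equals $1$ near $1$. Thus $\chi\in C_c^1(\mathbb R^N)$ and $\chi=1$ near $K$.

For $k\ge2$, fix a cutoff $\chi_k$ supported in $\{u\ge1-1/k\}$. These compact sets decrease to $K$. The next lemma is the weak form of the identity $|\partial K|=N|K|$.

**Lemma 2.** $\displaystyle\lim_{k\to\infty}\int|\nabla\chi_k|=N|K|>0.$

*Proof.* The continuous vector fields
$$X=|\nabla u|^{p-2}\nabla u,\qquad Z=\big(p\,x\cdot\nabla u+(N-p)u\big)X-|\nabla u|^px$$
are weakly divergence-free in $D$. For $X$ this is the equation. For $Z$, recall that by convexity $u$ minimizes the $p$-energy among compactly supported perturbations. Given $\phi\in C_c^\infty(D)$, change variables in the energy of $u(x+t\phi(x)x)$ and differentiate at $t=0$. This gives
$$\int\big(p(x\cdot\nabla u)X-|\nabla u|^px\big)\cdot\nabla\phi=(N-p)\int\phi|\nabla u|^p=-(N-p)\int uX\cdot\nabla\phi ,$$
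where the last step is the equation tested with $u\phi$. So $\int Z\cdot\nabla\phi=0$.

Two cutoffs differ by an element of $C^1_c(D)$. Therefore the numbers
$$F=\int X\cdot\nabla\chi=\int|\nabla u|^{p-1}|\nabla\chi|>0,$$
$$J=\frac1{p-1}\int Z\cdot\nabla\chi=\int(x\cdot\nabla u+\alpha u)\,|\nabla u|^{p-1}|\nabla\chi|$$
do not depend on the cutoff $\chi$.

First let the support of $\eta'$ shrink to $0$. Then the support of $\nabla\chi$ moves to infinity, where $x\cdot\nabla u+\alpha u\to0$ by (2). Hence $J=0$.

Now take $\chi=\chi_k$. By (1), $\int|\nabla\chi_k|\to A:=F/c^{p-1}>0$. Also $\int x\cdot\nabla\chi_k=-N\int\chi_k\to-N|K|$. Using (1) again,
$$0=J=\int|\nabla u|^p\,x\cdot\nabla\chi_k+\alpha\int u|\nabla u|^{p-1}|\nabla\chi_k|\ \longrightarrow\ -c^pN|K|+\alpha c^{p-1}A .$$
Since $c=\alpha$, we get $A=N|K|$. ∎

*Remark (not used below).* If one grants smoothness up to the boundary and the Heintze–Karcher inequality [17], the proof ends here. If $P<0$, Hopf's boundary lemma and (3) show that $\partial K$ has normalized mean curvature $H>1$. Then $N|K|\le\int_{\partial K}1/H<|\partial K|$, contradicting Lemma 2. The next section reaches a contradiction without either tool.

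## 5. The case $P<0$ is impossible

Suppose $P<0$ in $D$, and fix an open ball $B\supset K$.

### Step 1. Improving the gradient bound

Put $\tilde u=u-2\varepsilon(1-u)$. Fix $\varepsilon>0$ so small that $\tilde u>0$ on $\overline B$ and $|\nabla u|^\beta<c^\beta\tilde u$ on $\partial B$. By Lemma 1(ii), $|\nabla u|^\beta\le c^\beta\tilde u$ in $B\cap D$. Define
$$v=\frac{\tilde u^{-1/\alpha}+\varepsilon}{1+2\varepsilon}\quad\text{on }\overline B,\qquad\rho=\frac{1+\varepsilon}{1+2\varepsilon}<1 .$$
Then $v=\rho$ on $K$ and $v>\rho$ elsewhere. Since $|\nabla v|=|\nabla u|/(c\,\tilde u^{1/\beta})$,
$$|\nabla v|\le1\ \text{ in }B\cap D,\qquad|\nabla v|<1\ \text{ on }\partial B,\qquad|\nabla v|\to1\ \text{ at }\partial K. \tag{4}$$
In particular $v$, being continuous and constant on $K$, is $1$-Lipschitz on $\overline B$. Finally, $v$ is a solution of (3) plus a positive constant, so
$$v\,\Delta_pv>(N-1)|\nabla v|^p\qquad\text{at points of }B\cap D\text{ where }\nabla v\neq0. \tag{5}$$

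### Step 2. The envelope

Let $\max_{\partial B}|\nabla v|<\ell<1$, and define
$$w(x)=\max_{y\in\overline B\cap\overline D}\big(v(y)-\ell|x-y|\big),\qquad x\in B .$$
The function $w$ is $\ell$-Lipschitz. Since $v$ is $1$-Lipschitz,
$$w\le v+(1-\ell)\operatorname{diam}B. \tag{6}$$

*We claim that every maximizer $y$ lies in $B\cap D$.* A point $y\in\partial B$ is not a maximizer: there $|\nabla v|<\ell$, so moving $y$ toward $x$ increases $v(y)-\ell|x-y|$.

Now let $y\in\partial K$ and $\ell<m<1$. By (4) there is a closed ball $\overline{B_{2\delta}(y)}\subset B$ such that $|\nabla v|\ge m$ on its intersection with $D$. Start at a point $z\in D$ with $|z-y|<(m-\ell)\delta$, and follow the field $\nabla v/|\nabla v|$ for time $\delta$. This is possible because the curve stays in $\overline{B_{2\delta}(y)}\cap\{v\ge v(z)\}$, a compact subset of $D$. Its endpoint $y^*$ satisfies
$$v(y^*)-v(y)\ge m\delta>\ell|y^*-y| .$$
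By the triangle inequality, $y^*$ gives a larger value than $y$. This proves the claim.

In particular $w>v$ on $\partial K$. Therefore
$$U=B\setminus\{x\in B\cap\overline D:\ w(x)=v(x)\}$$
is an open neighbourhood of $K$. For $x\in U$, every maximizer is different from $x$.

### Step 3. In $U$, $w$ is positive and $w^2-\ell^2|x|^2$ is subharmonic

Fix $x\in U$ and a maximizer $y$. Choose axes so that $y-x=re_N$ with $r>0$. The first derivative test gives $\nabla v(y)=\ell e_N\neq0$, so $v$ is smooth near $y$. The second derivative test gives
$$v_{NN}(y)\le0,\qquad T:=\sum_{i<N}v_{ii}(y)\le\frac{(N-1)\ell}{r}.$$
Since $\Delta_pv(y)=\ell^{p-2}\big(T+(p-1)v_{NN}(y)\big)\le \ell^{p-2}T$, inequality (5) yields
$$T>\frac{(N-1)\ell^2}{v(y)}. \tag{7}$$
Comparing the two bounds on $T$, we find $w(x)=v(y)-\ell r>0$.

Put $\lambda=v(y)/w(x)$, so that $\lambda-1=\ell r/w(x)$. For small $h=(h',h_N)$, use $y+\lambda(h',0)$ as a competitor in the definition of $w(x+h)$:
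$$w(x+h)\ \ge\ \varphi(h):=v\big(y+\lambda(h',0)\big)-\ell\sqrt{(r-h_N)^2+(\lambda-1)^2|h'|^2}.$$
Here $\varphi(0)=w(x)>0$ and $\nabla\varphi(0)=\ell e_N$. By (7),
$$\Delta\varphi(0)=\lambda^2T-\frac{(N-1)\ell(\lambda-1)^2}{r}>(N-1)\ell^2\,\frac{v(y)-\ell r}{w(x)^2}=\frac{(N-1)\ell^2}{w(x)} .$$
Hence $\Delta(\varphi^2)(0)>2N\ell^2$.

So at every point of $U$, the continuous function $f=w^2-\ell^2|x|^2$ is touched from below by a smooth function with positive Laplacian. Consequently $f$ minus a harmonic function has no local maximum. Thus $f$ lies below its Poisson integral on every closed ball in $U$. In other words, $f$ is subharmonic, and $\Delta(w^2)\ge2N\ell^2$ in $U$ in the sense of distributions.

### Step 4. Integration

For large $k$, the cutoff $\chi_k$ is supported in $U$. Since $w$ is positive and $\ell$-Lipschitz there, testing the last inequality with $\chi_k$ gives
$$N\ell^2|K|\le N\ell^2\int\chi_k\le-\int w\,\nabla w\cdot\nabla\chi_k\le\ell\int w\,|\nabla\chi_k| .$$
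Let $k\to\infty$, using (6), Lemma 2 and $v=\rho$ on $K$. After division by $N\ell|K|>0$ we obtain
$$\ell\le\rho+(1-\ell)\operatorname{diam}B .$$
Letting $\ell\to1$ gives $1\le\rho$, a contradiction.

Hence $P\equiv0$, and Section 3 completes the proof of the Theorem. ∎
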